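\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\symrank}{symrank}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title[Representation Dimensions of Tori via Reduction Modulo 2]{Maximal Representation Dimensions of Algebraic Tori via Reduction Modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The representation dimension of an algebraic torus is the least degree of a faithful representation. Heath gave lower bounds on its largest value in each dimension $n$. Using computer calculations and the classification of finite simple groups, Heath showed that these bounds are sharp for irreducible tori when $n \leq 11$ and for certain primes $n$. We give a short elementary proof that applies to all tori in all dimensions. The largest value is $2, 6, 12, 24, 40, 72$ for $n = 1, \dots, 6$ and $2^n$ for $n \geq 7$, as Heath conjectured.
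\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. The \textit{representation dimension} $\rdim(H)$ of a linear algebraic group $H$ over $k$ is the least $r$ for which $H$ is isomorphic over $k$ to a closed subgroup of $\GL_r$. Much of the interest in this invariant comes from essential dimension, to which it was tied by Karpenko and Merkurjev for finite $p$-groups \cite{KM} and by L\"otscher, MacDonald, Meyer, and Reichstein for tori \cite{LMMR}.

Recall that a \textit{torus} over $k$ is an algebraic group that becomes a power of $\mathbb{G}_m$ over a separable closure $k_s$. A nontrivial torus $T$ is \textit{irreducible} if its only subtori over $k$ are $1$ and $T$. In \cite{Heath}, Heath asked how large $\rdim(T)$ can be when $\dim(T) = n$. As in that paper, $\rdim(n)$ denotes the maximum over all $n$-dimensional tori over all fields, and $\rdim_{\mathrm{irr}}(n)$ denotes the maximum over the irreducible ones. Let $b(n)$ be given by Table \ref{values}.

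\begin{table}[h]
\centering
\caption{The numbers $b(n)$.}
\label{values}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $\geq 7$ \\\hline
$b(n)$ & $2$ & $6$ & $12$ & $24$ & $40$ & $72$ & $2^n$ \\\hline
\end{tabular}
\end{table}

Heath showed that the value $b(n)$ occurs over every number field \cite[Thm.~1.1, Cor.~1.2]{Heath}. The main results \cite[Thms.~1.3, 1.4]{Heath} state that $\rdim_{\mathrm{irr}}(n) = b(n)$ in the following cases:
\begin{itemize}
\item $n \leq 11$ or $n \in \{13, 17, 19, 23\}$;
\item $n$ is a prime, $2$ has order $(n-1)/a$ modulo $n$, and either $a \leq 2$ or $n$ is sufficiently large in terms of $a$.
\end{itemize}
The first case is checked by computer from the lists of irreducible maximal finite subgroups of $\GL_n(\Z)$. The second rests on Plesken's work on integral matrix groups of prime degree \cite{Plesken}, the classification of finite simple groups, and bounds on the degrees of their representations. Heath further conjectured that $\rdim(n) = b(n)$ for every $n$ \cite[Conj.~1.5]{Heath}. The conjecture is restated by Duncan, Heath, and Urech in their study of Cremona groups \cite[Conj.~5.1]{DHU}, and we know of no earlier proof of it.

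Our result is the following.

\begin{thm} \label{main}
Let $n$ be a positive integer.
\begin{enumerate}
\item Every $n$-dimensional torus $T$ over every field satisfies $\rdim(T) \leq b(n)$.
\item Over every number field, some irreducible $n$-dimensional torus $T$ satisfies $\rdim(T) = b(n)$.
\end{enumerate}
\end{thm}

\begin{cor} \label{maincor}
We have $\rdim(n) = \rdim_{\mathrm{irr}}(n) = b(n)$ for all positive integers $n$.
\end{cor}

These statements contain all of the results of \cite{Heath} quoted above, together with the conjecture. In particular, the threshold $N_a$ of \cite[Thm.~1.4]{Heath} may be taken to be $7$ for every $a$.

The upper bound is proved in Sections \ref{mod2} and \ref{upper}, with no classification theorem and no computer calculation. The task is to find a small Galois-stable generating set $S$ of the character lattice $L$. We choose $S$ so that every relation modulo $2L$ among at most three of its elements lifts, up to signs, to a relation in $L$. If $|S| > 2^n$, then $S$ occupies more than half of $L/2L$. This forces $S$ to be a single orbit containing a regular hexagon, and a sum of squares of inner products with that hexagon then gives the bound.

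Several ingredients come from earlier work. The examples in Section \ref{lower} are essentially Heath's, and are included to keep the proof complete. Counting short vectors by their classes modulo $2$ goes back to Minkowski and Voronoi, and gives the bound $2(2^n - 1)$. The vectors from which we build $S$ were studied by Doulgerakis, Laarhoven, and de Weger \cite{DLW}. Sorting short vectors into classes modulo $2$ relative to a root sublattice is a technique from the lattice kissing number problem; see the paper of Li and Zong \cite{LZ}, which continues work of Watson \cite{Watson}. What we add is the lifting of three-term relations for vectors that need not be minimal, the reduction to one orbit, and the count in Proposition \ref{count}.

\section{Preliminaries}

We first translate the problem into the language of lattices. By a \textit{$G$-lattice} of rank $n$ we mean a free abelian group $L$ of rank $n \geq 1$ together with a finite subgroup $G \leq \GL(L)$. It is \textit{irreducible} if $G$ acts irreducibly on $L \otimes \Q$. The following terminology is due to MacDonald \cite{MacDonald}.

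\begin{defn}
Among the $G$-stable subsets of $L$ that generate $L$ as an abelian group, the least cardinality is called the \textbf{symmetric rank} and is written $\symrank(L, G)$.
\end{defn}

We use the standard duality between tori and lattices \cite[Ch.~7]{Waterhouse}. Taking characters over $k_s$ is an antiequivalence from tori over $k$ to free abelian groups of finite rank with a continuous action of $\operatorname{Gal}(k_s/k)$. Closed embeddings correspond to surjections, and irreducible tori correspond to irreducible lattices. The next statement is known (see \cite[\S 2]{Heath}), and we recall its proof.

\begin{prop} \label{dictionary}
Let $T$ be a nontrivial torus over $k$ with character lattice $L$, and let $G$ be the (finite) image of $\operatorname{Gal}(k_s/k)$ in $\GL(L)$. Then $\rdim(T) = \symrank(L, G)$.
\end{prop}

\begin{proof}
A closed embedding $T \hookrightarrow \GL_r$ can be diagonalized over $k_s$. It has at most $r$ weights. They generate $L$ because the map is a closed embedding, and $G$ permutes them because the map is defined over $k$. Hence $\symrank(L, G) \leq r$.

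Conversely, let $S$ be a finite $G$-stable generating set. Let $E$ be the \'etale $k$-algebra of degree $|S|$ attached to the Galois set $S$. The torus $R_{E/k}\mathbb{G}_m$ has character lattice $\Z[S]$, and it embeds in $\GL_{|S|}$ through its action on $E$ by multiplication. The surjection $\Z[S] \to L$ embeds $T$ in $R_{E/k}\mathbb{G}_m$, so $\rdim(T) \leq |S|$.
\end{proof}

\section{Root Systems and Lower Bounds} \label{lower}

In this section, we check the lower bounds and realize them over number fields. The symmetric ranks of the lattices below are known; see \cite[\S 1]{MacDonald} and \cite[\S 3]{Heath}. The argument in Case I also appears in \cite[\S 5]{DHU}.

\begin{prop} \label{examples}
For each $n \geq 1$, there is an irreducible $W$-lattice $L$ of rank $n$ such that $W$ is generated by reflections and $\symrank(L, W) \geq b(n)$.
\end{prop}

\begin{proof}
In each case, $W$ will be the Weyl group of an irreducible root system in its reflection representation, which is irreducible. It suffices to show that every generating set of $L$ contains a vector whose orbit has at least $b(n)$ elements.

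\textit{Case I: $n = 1$ or $n \geq 7$.} Let $W$ be the group of signed permutation matrices and let $L = \Z^n + \Z(\frac12, \dots, \frac12)$. A generating set contains a vector outside $\Z^n$. No coordinate of this vector is zero, so sign changes alone give it $2^n$ images.

\textit{Case II: $n = 2$.} Let $L$ be the hexagonal lattice and let $W = W(\mathsf{G}_2)$. Every nonzero vector has $6$ images under the rotations in $W$.

\textit{Case III: $n \in \{3, 4, 5\}$.} Let $W$ be the group of signed permutation matrices and let $L \subset \Z^n$ consist of the vectors with even coordinate sum. The vectors whose coordinates all have the same parity form a subgroup that omits $(1, 1, 0, \dots, 0)$. Thus, a generating set contains a vector with exactly $j$ odd coordinates, where $j$ is even and $0 < j < n$. Using $W$, we can prescribe the positions and signs of the odd coordinates, so the orbit has at least $2^j\binom{n}{j}$ elements. For $j = 2$, this number is $2n(n-1) = b(n)$. The only other possibility is $(n, j) = (5, 4)$, where it is $80$.

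\textit{Case IV: $n = 6$.} Let $W = W(\mathsf{E}_6)$, and let $L$ and $\Lambda$ be the root and weight lattices, with roots of squared length $2$. Number the fundamental weights $\lambda_1, \dots, \lambda_6$ as in \cite[Plate V]{Bourbaki}. Each orbit in $L$ contains a vector $v = \sum c_i\lambda_i$ with integers $c_i \geq 0$, and the stabilizer of this vector is generated by the simple reflections indexed by those $i$ with $c_i = 0$ \cite[\S 1.12]{Humphreys}. Omitting the $i$th simple reflection leaves a subgroup of index $27, 72, 216, 720, 216, 27$ for $i = 1, \dots, 6$, respectively. Omitting both the first and the sixth leaves $W(\mathsf{D}_4)$, of index $270$.

So if $|Wv| < 72$, then $v = c\lambda_1$ or $v = c\lambda_6$. The squared length $4c^2/3$ of $v$ is an integer, whence $3 \mid c$ and $Wv \subseteq 3\Lambda$. But $L \not\subseteq 3\Lambda$, since there are two roots with inner product $-1$. The orbits of size less than $72$ therefore do not generate $L$.
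\end{proof}

\begin{cor} \label{numberfields}
For every number field $K$ and every $n \geq 1$, there is an irreducible $n$-dimensional torus $T$ over $K$ with $\rdim(T) \geq b(n)$.
\end{cor}

\begin{proof}
Take $L$ and $W$ from Proposition \ref{examples}. By Chevalley's theorem \cite{Chevalley}, the invariants of a finite reflection group over a field of characteristic zero form a polynomial ring. Applied to $L \otimes K$, this shows that $W$ is a Galois group over $K(t_1, \dots, t_n)$. By Hilbert's irreducibility theorem \cite[Ch.~3]{Serre}, $W$ is then a Galois group over $K$. This makes $L$ the character lattice of a torus over $K$ with Galois image $W$, and Proposition \ref{dictionary} applies.
\end{proof}

\section{Generating Sets Modulo $2$} \label{mod2}

We turn to the upper bound. Let $L$ be any $G$-lattice of rank $n$ with $-1 \in G$. By averaging over $G$, choose a $G$-invariant Euclidean norm $\|\cdot\|$ on $L \otimes \R$.

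\begin{defn}
A vector $v \in L$ is an \textbf{atom} if it is not the sum of two vectors of $L$ that are both strictly shorter than $v$. In particular, $0$ is an atom.
\end{defn}

Nonzero atoms are the ``irreducible vectors'' of \cite{DLW}; we rename them to avoid a clash of terms. The set of atoms is $G$-stable, and it generates $L$ by induction on length.

For minimal vectors, the next lemma is a known consequence of the identity \eqref{foursquares}; see, for example, \cite[Lem.~2.8]{LZ}. We need it for atoms of arbitrary lengths.

\begin{lem} \label{lifting}
If $u, v, w$ are atoms and $u + v + w \in 2L$, then $u \pm v \pm w = 0$ for some choice of signs.
\end{lem}

\begin{proof}
The four vectors
$$\frac{u+v+w}{2}, \qquad \frac{u-v-w}{2}, \qquad \frac{-u+v-w}{2}, \qquad \frac{-u-v+w}{2}$$
belong to $L$. Call them $a, b, c, d$, in an order for which $d$ is a shortest one. Expanding, we find
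\begin{equation} \label{foursquares}
\|a\|^2 + \|b\|^2 + \|c\|^2 + \|d\|^2 = \|u\|^2 + \|v\|^2 + \|w\|^2.
\end{equation}
Whichever vector $d$ is, the sums $a + d$, $b + d$, $c + d$ are $u, v, w$ up to order and signs, so they are atoms. Hence $\|a + d\| \leq \max(\|a\|, \|d\|) = \|a\|$, and likewise $\|b + d\| \leq \|b\|$ and $\|c + d\| \leq \|c\|$. The right side of \eqref{foursquares} is therefore at most $\|a\|^2 + \|b\|^2 + \|c\|^2$, and so $d = 0$.
\end{proof}

Discarding redundant orbits now produces the generating set that we will use.

\begin{prop} \label{goodset}
There is a finite $G$-stable generating set $S$ of $L$ with the following properties.
\begin{enumerate}
\item No element of $S$ lies in $2L$, and $x, y \in S$ are congruent modulo $2L$ if and only if $x = \pm y$.
\item If $x, y, z \in S$ and $x + y + z \in 2L$, then $x \pm y \pm z = 0$ for some choice of signs, and $x, y, z$ lie in the same $G$-orbit.
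\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lifting} with $w = 0$, atoms that are congruent modulo $2L$ agree up to sign. So there are finitely many atoms, and $0$ is the only one in $2L$. Let $S$ be minimal under inclusion among the $G$-stable generating sets consisting of atoms. Then $0 \notin S$, and (a) follows.

The first claim in (b) is Lemma \ref{lifting}. If the second fails, then the orbit of one of the three vectors, say $x$, contains neither of the other two. The subgroup generated by $S \setminus Gx$ is $G$-stable and contains $x = \pm y \pm z$. It thus contains $Gx$ and equals $L$, contrary to the minimality of $S$.
\end{proof}

\section{$G$-Lattices of Arbitrary Rank} \label{upper}

The goal of this section is the following bound.

\begin{thm} \label{latticebound}
Every $G$-lattice $L$ of rank $n$ satisfies $\symrank(L, G) \leq b(n)$.
\end{thm}

Enlarging $G$ cannot decrease the symmetric rank, so we may assume that $-1 \in G$. Fix $S$ as in Proposition \ref{goodset}. We will show that $|S| \leq b(n)$. Since $b(n) \geq 2^n$ for all $n$, we assume from now on that
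\begin{equation} \label{large}
|S| > 2^n.
\end{equation}
A bar will denote reduction modulo $2L$. By Proposition \ref{goodset}(a), the set $\overline{S} \subseteq L/2L$ omits $0$ and has
$$s := |S|/2 > 2^{n-1}$$
elements.

\begin{lem} \label{oneorbit}
For every $u \in S$, there are $v, w \in S$ with $u + v + w = 0$. Moreover, $n \geq 2$ and $S$ is a single $G$-orbit.
\end{lem}

\begin{proof}
Each of $\overline{S}$ and $\bar{u} + \overline{S}$ contains more than half of $L/2L$, so these sets meet. Hence $u + v + w \in 2L$ for some $v, w \in S$. By Proposition \ref{goodset}(b), we have $v, w \in Gu$, and we may change their signs so that $u + v + w = 0$. As $\bar{u}, \bar{v}, \bar{w}$ are nonzero,
$$H := \{0, \bar{u}, \bar{v}, \bar{w}\}$$
is a subgroup of $L/2L$ of order $4$. In particular, $n \geq 2$.

Suppose that $x, y \in S$ have distinct images in the same coset of $H$. Then $x + y + z \in 2L$ for some $z \in \{u, v, w\}$, so $x, y \in Gu$ by Proposition \ref{goodset}(b). Each of the $2^{n-2}$ cosets of $H$ therefore contains the image of at most one pair $\pm x$ from $S \setminus Gu$. It follows that
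$$|S \setminus Gu| \leq 2^{n-1} < |S|/2.$$
Since $u$ was arbitrary, every orbit in $S$ contains more than half of $S$. So there is only one orbit.
\end{proof}

The norm used to construct $S$ plays no further role. We replace it with one for which $S$ is a tight frame, by a standard normalization (see \cite{Waldron}).

\begin{lem} \label{frame}
There is an inner product $(\cdot, \cdot)$ on $L \otimes \R$ such that every $z \in S$ satisfies
$$(z, z) = 2 \qquad \text{and} \qquad \sum_{x \in S} (x, z)^2 = \frac{4|S|}{n}.$$
\end{lem}

\begin{proof}
Identify $L$ with the column vectors $\Z^n$ and put $A = \sum_{x \in S} xx^T$. This matrix is positive definite because $S$ spans $\R^n$, and $gAg^T = A$ for all $g \in G$. Hence $B(y, z) = y^TA^{-1}z$ is a $G$-invariant inner product. It satisfies
$$\sum_{x \in S} B(x, z)^2 = z^TA^{-1}AA^{-1}z = B(z, z), \qquad \sum_{x \in S} B(x, x) = \operatorname{tr}(A^{-1}A) = n.$$
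Since $S$ is one orbit, $B(z, z) = n/|S|$ for all $z \in S$. Take $(\cdot, \cdot) = (2|S|/n)B$.
\end{proof}

We now go through the cosets of $H$ a second time, keeping track of inner products.

\begin{prop} \label{count}
Under the assumption \eqref{large}, we have
$$|S| \leq 3 \cdot 2^{n-1} \qquad \text{and} \qquad (n-4)\,|S| \leq n\left(2^{n-1} - 8\right).$$
\end{prop}

\begin{proof}
Fix $u, v, w \in S$ with $u + v + w = 0$, and let $H = \{0, \bar{u}, \bar{v}, \bar{w}\}$ as before. For $x \in S$, put
$$q(\bar{x}) = (x, u)^2 + (x, v)^2 + (x, w)^2.$$
This is well defined on $\overline{S}$, since $\bar{x}$ determines $x$ up to sign. By Lemma \ref{frame},
\begin{equation} \label{total}
\sum_{\bar{x} \in \overline{S}} q(\bar{x}) = \frac12 \cdot 3 \cdot \frac{4|S|}{n} = \frac{12s}{n}.
\end{equation}

Let $C$ be a coset of $H$ and put $j = |C \cap \overline{S}|$. If $x \in S$ and $\bar{x} \in C$, then $\bar{x} + \bar{z} \in \overline{S}$ for exactly $j - 1$ of the vectors $z \in \{u, v, w\}$. For each such $z$, Proposition \ref{goodset}(b) shows that $x + z$ or $x - z$ lies in $S$. All elements of $S$ have squared length $2$, so $(x, z) = \pm 1$. Thus, the three real numbers
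$$(x, u), \qquad (x, v), \qquad (x, w)$$
have sum zero, and at least $j - 1$ of them are $\pm 1$. This has the following consequences.
\begin{itemize}
\item We cannot have $j = 4$, because a sum of three odd integers is nonzero.
\item If $j = 3$, then $q(\bar{x}) \geq 2$.
\item If $j = 2$, then one of the numbers is $\pm 1$ and the other two have sum $\mp 1$, so $q(\bar{x}) \geq 1 + \frac12$.
\end{itemize}
The first point gives $s \leq 3 \cdot 2^{n-2}$, which is the first inequality. The other two give
\begin{equation} \label{percoset}
\sum_{\bar{x} \in C \cap \overline{S}} q(\bar{x}) \geq 3(j - 1),
\end{equation}
and this holds trivially when $j \leq 1$.

For $C = H$, we have $j = 3$ and $q(\bar{u}) = q(\bar{v}) = q(\bar{w}) = 4 + 1 + 1$. So in this case the left side of \eqref{percoset} exceeds the right side by $12$. Summing over the $2^{n-2}$ cosets and using \eqref{total}, we obtain
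$$\frac{12s}{n} \geq 3\left(s - 2^{n-2}\right) + 12.$$
With $|S| = 2s$, this rearranges to the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{latticebound}]
We continue to assume \eqref{large}, so that $n \geq 2$. For $n = 2, 3, 4$, the first inequality of Proposition \ref{count} reads $|S| \leq 6, 12, 24$, as required. For $n \geq 5$, the second reads
$$|S| \leq \frac{n}{n-4}\left(2^{n-1} - 8\right).$$
The right side is $40$ for $n = 5$ and $72$ for $n = 6$. For $n \geq 8$, it is at most $2^n - 16$, so \eqref{large} cannot hold.

For $n = 7$, we get $128 < |S| \leq 392/3$. Since $|S|$ is even, $|S| = 130$. As $S$ is an orbit, $13$ divides $|G|$, so $G \leq \GL_7(\Z)$ has an element of order $13$. This element has a primitive $13$th root of unity as an eigenvalue, which is impossible because such a root has degree $12 > 7$ over $\Q$. So \eqref{large} cannot hold for $n = 7$ either.
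\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{maincor}]
Part (a) of the theorem follows from Proposition \ref{dictionary} and Theorem \ref{latticebound}. Part (b) follows from (a) and Corollary \ref{numberfields}. Together, they give
\[
b(n) \leq \rdim_{\mathrm{irr}}(n) \leq \rdim(n) \leq b(n). \qedhere
\]
\end{proof}

\begin{rem}
One cannot take $S$ to be the set of all nonzero atoms. For $n \geq 7$, the atoms of the lattice $\Z^n + \Z(\frac12, \dots, \frac12)$ include the $2n$ vectors $\pm e_i$ as well as the $2^n$ vectors $(\pm\frac12, \dots, \pm\frac12)$. The sharp bound appears only after the first of these two orbits is discarded.
\end{rem}

\begin{thebibliography}{LMMR13}

\bibitem[Bou02]{Bourbaki}
Nicolas Bourbaki.
\newblock {\em Lie groups and Lie algebras. Chapters 4--6}.
\newblock Springer-Verlag, Berlin, 2002.

\bibitem[Che55]{Chevalley}
Claude Chevalley.
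\newblock Invariants of finite groups generated by reflections.
\newblock {\em Amer. J. Math.}, 77:778--782, 1955.

\bibitem[DHU25]{DHU}
Alexander Duncan, Bailey Heath, and Christian Urech.
\newblock Representations of finite subgroups of Cremona groups.
\newblock arXiv:2507.04474, 2025.

\bibitem[DLdW21]{DLW}
Emmanouil Doulgerakis, Thijs Laarhoven, and Benne de Weger.
\newblock The irreducible vectors of a lattice: Some theory and applications.
\newblock Cryptology ePrint Archive, Paper 2021/1203, 2021.

\bibitem[Hea25]{Heath}
Bailey Heath.
\newblock Maximal representation dimensions of algebraic tori of fixed dimension over arbitrary fields.
\newblock arXiv:2502.15513, 2025.

\bibitem[Hum90]{Humphreys}
James~E. Humphreys.
\newblock {\em Reflection groups and Coxeter groups}.
\newblock Cambridge University Press, Cambridge, 1990.

\bibitem[KM08]{KM}
Nikita~A. Karpenko and Alexander~S. Merkurjev.
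\newblock Essential dimension of finite $p$-groups.
\newblock {\em Invent. Math.}, 172(3):491--508, 2008.

\bibitem[LMMR13]{LMMR}
Roland L\"otscher, Mark MacDonald, Aurel Meyer, and Zinovy Reichstein.
\newblock Essential dimension of algebraic tori.
\newblock {\em J. Reine Angew. Math.}, 677:1--13, 2013.

\bibitem[LZ26]{LZ}
Yiming Li and Chuanming Zong.
\newblock On the lattice kissing number of the ten-dimensional ball.
\newblock arXiv:2612.18655, 2026.

\bibitem[Mac11]{MacDonald}
Mark~L. MacDonald.
\newblock Essential $p$-dimension of the normalizer of a maximal torus.
\newblock {\em Transform. Groups}, 16(4):1143--1171, 2011.

\bibitem[Ple85]{Plesken}
Wilhelm Plesken.
\newblock Finite unimodular groups of prime degree and circulants.
\newblock {\em J. Algebra}, 97(1):286--312, 1985.

\bibitem[Ser92]{Serre}
Jean-Pierre Serre.
\newblock {\em Topics in Galois theory}.
\newblock Jones and Bartlett, Boston, 1992.

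\bibitem[Wal18]{Waldron}
Shayne F.~D. Waldron.
\newblock {\em An introduction to finite tight frames}.
\newblock Birkh\"auser, New York, 2018.

\bibitem[Wat71]{Watson}
G.~L. Watson.
\newblock The number of minimum points of a positive quadratic form.
\newblock {\em Dissertationes Math.}, 84, 1971.

\bibitem[Wat79]{Waterhouse}
William~C. Waterhouse.
\newblock {\em Introduction to affine group schemes}.
\newblock Springer-Verlag, New York, 1979.

\end{thebibliography}

\end{document}
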